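# Loss aversion and top-rank monotone reports: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loss-averse students may prefer to misreport in strategy-proof school-choice mechanisms. Meisner and von Wangenheim (2023) show that the reports which can be strictly optimal are exactly the top-rank monotone ones. We derive both directions of their characterization from one identity, which writes a change in utility as a change in expected local utility plus a sum of squares. Necessity holds because local utility is single-peaked. For sufficiency, we give explicit match values for which local utility is minus the position in the desired report.

JEL-Classification: C78, D47, D81, D91.

## 1 Introduction

Strategy-proof mechanisms promise students that nothing is lost by ranking schools honestly. This promise is a main reason to use deferred acceptance or top trading cycles in school choice (Gale and Shapley, 1962; Abdulkadiroğlu and Sönmez, 2003). Yet many participants submit other rankings, even in simple laboratory markets (Li, 2017).

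Meisner and von Wangenheim (2023), henceforth MvW, trace such behavior to expectation-based loss aversion in the sense of Kőszegi and Rabin (2006, 2007). A rank-ordered list (ROL) determines both a lottery over schools and the expectations against which the outcome is judged. Demoting a good school can therefore pay by limiting disappointment. The main result of MvW, their Proposition 1, is that an ROL can be strictly optimal if and only if it is *top-rank monotone*. Such an ROL starts at some school and moves outward along the true ranking.

We give a short proof of this result. Around any lottery, the student's utility has a linear approximation, which assigns a *local utility* to each school. Local utility is concave in the match value, so sorting schools by it produces a top-rank monotone ROL. By strategy-proofness, this ROL maximizes the linear approximation. True utility lies strictly above the approximation at every other lottery. Hence, sorting strictly improves on the original ROL unless it leaves the lottery unchanged. This proves necessity.

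For sufficiency, we make the first school of the desired ROL almost certainly attainable. Local utility around a sure match is tent-shaped, and we choose the match values so that the tent ranks the schools in the desired order.

The closest work is the proof by MvW, the only earlier one we know of. It obtains necessity from a case analysis of adjacent swaps, and sufficiency from an induction on the number of schools. We need neither step. Appendix A.I compares the two arguments. Dreyfuss, Heffetz and Rabin (2022) independently propose loss aversion as an explanation for misreporting, in a different model. Meisner (2023) lets utility depend directly on the submitted rank and finds that any misreport can then be rationalized.

Our tools come from decision theory. Local utility is due to Machina (1982). Masatlioglu and Raymond (2016) identify the preferences used here as quadratic and rank-dependent, and they study the implied aversion to mixing lotteries. Sarver (2018) represents mixture-averse preferences as upper envelopes of expected utilities. The sum of squares in our identity is a discrete case of the formula linking energy distance to Cramér's distance (see Székely and Rizzo, 2013). Our contribution is to combine these ideas with strategy-proofness and to construct the match values. No outside result is used without proof.

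Section 2 sets out the model. Section 3 develops the identity and states the characterization, and Section 4 concludes. The proofs are in Appendix A.II.

## 2 The Model

**Players:** We follow MvW and study one student in a market with schools $\mathcal S=\{1,\dots,m\}$. She holds arbitrary beliefs about priorities and about the other students' reports.

**Preferences:** A match with school $s$ has value $v_s$, where $v_1>\dots>v_m$. An ROL is a permutation $L$ of $\mathcal S$. We write $n_L(s)$ for the number of schools that $L$ ranks before $s$.

**Mechanism:** All students submit ROLs simultaneously, and each is assigned one element of $\mathcal S$. The mechanism is strategy-proof. That is, for fixed priorities and reports of others, no report yields a school that $L$ ranks before the school obtained by reporting $L$.

**Loss aversion:** If the student obtains $s$ and her reference school is $r$, her utility is
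$$
u(s|r)=v_s+\begin{cases}\eta\,(v_s-v_r)&\text{if } v_s\ge v_r,\\ \eta\lambda\,(v_s-v_r)&\text{if } v_s<v_r,\end{cases}
$$
with $\eta>0$ and $\lambda>1$. Her loss dominance is $\Lambda=\eta(\lambda-1)$.

**Equilibrium:** In a choice-acclimating personal equilibrium, the chosen lottery $F=(f_1,\dots,f_m)$ is also the reference point. It thus has utility $U(F)=\sum_{s,r}f_sf_r\,u(s|r)$. An ROL is *optimal* if its lottery maximizes $U$ among the lotteries induced by ROLs.

## 3 The Individual Decision Problem

### Match probabilities and attainability

Given priorities and the others' reports, a school is *attainable* if some report secures it. The *state* $A\subseteq\mathcal S$ is the nonempty set of attainable schools. The student's beliefs induce an *attainability distribution* $P$ over states, which does not depend on her own report. Let $L(A)$ be the element of $A$ that comes first in $L$. The following standard fact is Lemma 1 in MvW.

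**Lemma 1.** *In state $A$, reporting $L$ yields school $L(A)$.*

Thus $L$ induces the lottery $F^L$ with $f^L_s=P(\{A:L(A)=s\})$. By the definition of $L(A)$, any two ROLs $K$ and $L$ satisfy
$$
n_L(K(A))\ge n_L(L(A)),\quad\text{with equality only if } K(A)=L(A). \tag{1}
$$

### Outside options and truncated lists

We treat two settings at once. Without an outside option, all nonempty states are *admissible*. With an outside option, school $m$ is always attainable, and the admissible states are those containing $m$. Distribution $P$ has *full support* if each admissible state has positive probability.

Two ROLs are *equivalent* if they yield the same school in every admissible state. Without an outside option, this means that they are identical. With one, it means that they agree up to and including $m$. Indeed, suppose they first differ at a position where one has $x$ and the other $y$. Then state $\{x,y\}$ separates them in the first setting, and state $\{x,y,m\}$ does so in the second unless $m$ was listed earlier.

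Like MvW, we identify equivalent ROLs. In particular, an ROL is *strictly optimal* if it yields higher utility than every ROL not equivalent to it.

### Payoffs

Each pair of schools enters $U$ once as a gain and once as a loss. Collecting the two terms gives
$$
U(F)=\sum_s f_sv_s-\Lambda\sum_{s<r}f_sf_r(v_s-v_r). \tag{2}
$$
Define the *local utility* of school $s$ at lottery $F$ as
$$
w_F(s)=v_s-\Lambda\sum_r f_r\,|v_s-v_r|. \tag{3}
$$
It rewards a high match value and penalizes distance from the outcomes the student expects.

**Lemma 2.** *For any lotteries $F$ and $G$,*
$$
U(G)-U(F)=\sum_s(g_s-f_s)\,w_F(s)+\Lambda\sum_{k=1}^{m-1}(v_k-v_{k+1})\Big(\sum_{s\le k}(g_s-f_s)\Big)^2. \tag{4}
$$

We call the two terms on the right the *linear term* and the *remainder*. The remainder is strictly positive unless $G=F$, because the partial sums determine a lottery. It is also of second order in $G-F$. The first property drives necessity, and the second drives sufficiency.

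### Example

Let $\Lambda=2$ and $v=(9,3,2,0)$, with school 4 as the outside option. If $F$ is the sure match with school 2, then $w_F(s)=v_s-2|v_s-3|$.

| School $s$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| Match value $v_s$ | 9 | 3 | 2 | 0 |
| Local utility $w_F(s)$ | −3 | 3 | 0 | −6 |

A student who is nearly sure of school 2 therefore evaluates small risks according to the ranking $(2,3,1,4)$. She prefers a small chance of school 3 to the same chance of school 1, which would make her likely match feel like a loss. Up to a positive affine transformation, these are the values our proof constructs for this ROL.

### Characterization of optimal ROLs

**Definition 1.** An ROL $L$ with first school $t$ is *top-rank monotone* if
$$
n_L(1)>\dots>n_L(t)=0<\dots<n_L(m). \tag{5}
$$

That is, the schools better than $t$ appear in the reverse of their true order, and the schools worse than $t$ appear in their true order. The two sequences may be interleaved in any way. In the language of Black (1948), $L$ is single-peaked along the true ranking.

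**Proposition 1** (Meisner and von Wangenheim). *Fix $m$ and $\Lambda>1$. The following holds with or without an outside option.*

*a) For any $v_1>\dots>v_m$ and any $P$, every strictly optimal ROL is top-rank monotone. If $P$ has full support, every optimal ROL is top-rank monotone.*

*b) For every top-rank monotone ROL $L$, there are values $v_1>\dots>v_m$ and a distribution $P$ with full support such that $L$ is strictly optimal.*

The proof of a) shows slightly more. For any $P$, every optimal ROL yields the same match as some top-rank monotone ROL with probability one.

## 4 Conclusion

An optimizing loss-averse student behaves like a truthful student whose values are her local utilities. Top-rank monotonicity reflects the concavity of these utilities in the true match values. When $\Lambda>1$, local utility can fall on both sides of its peak, and suitable match values then generate every top-rank monotone ROL.

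## Appendix

### A.I Relation to Meisner and von Wangenheim (2023)

Numbering refers to the arXiv version of July 2022.

For part a), MvW compute when swapping two adjacent schools is profitable (their Lemma 5). In an ROL that violates monotonicity, they then locate two adjacent pairs by a case distinction. They compare the two swap conditions term by term to reach a contradiction (their Lemma 6). We sort the whole list at once instead.

For part b), they treat the truthful ROL through their Proposition 2 and all others by induction, splitting one school into two. The induction step needs three claims: a limit argument for large $v_1$, a perturbation bound, and an intermediate-value argument that positions the new school. Our construction also uses states of small probability. However, it fixes all match values by one formula and covers the truthful ROL together with the rest.

Two definitions deserve comment. First, read literally, the second condition of their Definition 1 would exclude $(2,3,1,4)$. Their verbal definition, their tables and their count of $2^{m-1}$ top-rank monotone ROLs all correspond to (5), which we adopt.

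Second, their Definition 2 of full support formally includes the empty state, which cannot occur when every student is assigned an element of $\mathcal S$. Admitting it does not affect part a). Its probability $f_0$ is the same under all ROLs, so it can be omitted from the comparisons below. Our proof of (4) uses only $\sum_s(g_s-f_s)=0$, which still holds. If this state carries a value $v_0$ of its own, one adds the concave term $-\Lambda f_0|v_s-v_0|$ to (3), and the argument is unchanged.

### A.II Proofs

**Proof of Lemma 1.** The school obtained by reporting $L$ is attainable by definition. By strategy-proofness, no school that $L$ ranks before it is attainable. ∎

**Proof of Lemma 2.** Let $\delta_s=g_s-f_s$. Substituting $g_s=f_s+\delta_s$ into (2) gives
$$
U(G)-U(F)=\sum_s\delta_s\,w_F(s)-\Lambda\sum_{s<r}\delta_s\delta_r(v_s-v_r).
$$
Write $v_s-v_r=\sum_{s\le k<r}(v_k-v_{k+1})$. In the last sum above, the coefficient of $v_k-v_{k+1}$ is then
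$$
\Big(\sum_{s\le k}\delta_s\Big)\Big(\sum_{r>k}\delta_r\Big)=-\Big(\sum_{s\le k}\delta_s\Big)^2,
$$
because $\sum_s\delta_s=0$. ∎

**Proof of Proposition 1.**

a) Let $L$ be optimal, set $F=F^L$, and let school $t$ maximize $w_F$. By (3), $w_F(s)$ is a concave function of $v_s$. Hence,
$$
w_F(1)\le\dots\le w_F(t)\ge\dots\ge w_F(m).
$$
Rank $t$ first, and then merge the sequences $(t-1,\dots,1)$ and $(t+1,\dots,m)$ in weakly decreasing order of $w_F$, preserving the order within each. The resulting ROL $K$ is top-rank monotone and satisfies $w_F(K(A))\ge w_F(L(A))$ in every state.

For $G=F^K$, the linear term in (4) is therefore nonnegative. Since $L$ is optimal, the remainder must vanish, so $F^K=F^L$. If $L$ is strictly optimal, it follows that $L$ is equivalent to $K$.

Moreover, $F^K=F^L$ implies that $n_L(K(A))$ and $n_L(L(A))$ have the same expectation. By (1), $K(A)=L(A)$ in every state of positive probability. Under full support, $L$ is thus again equivalent to $K$.

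b) Let $L$ be top-rank monotone with first school $t$, and set
$$
v_s=\frac{n_L(s)}{\Lambda-1}\quad\text{for } s\le t,\qquad v_s=-\frac{n_L(s)}{\Lambda+1}\quad\text{for } s>t.
$$
By (5), $v_1>\dots>v_m$ and $v_t=0$. (Adding a constant to all values shifts $U$ by that constant, so one may normalize $v_m=0$ afterwards.) The sure match $F$ with school $t$ has $U(F)=0$ and
$$
w_F(s)=v_s-\Lambda|v_s|=-n_L(s)\quad\text{for all } s.
$$

Let $A_0=\{t,m\}$ if there is an outside option, and $A_0=\{t\}$ otherwise. Define $P$ as follows. With probability $1-\varepsilon$, the state is $A_0$. With probability $\varepsilon>0$, it is drawn uniformly from the $N$ admissible states. This distribution has full support.

Consider an ROL $K$ with $K(A_0)=t$. Then $F^K-F=O(\varepsilon)$, so (4) gives
$$
U(F^K)=-\frac{\varepsilon}{N}\sum_{A\text{ admissible}}n_L(K(A))+O(\varepsilon^2).
$$
This applies to $L$ itself. By (1), the sum is strictly larger for $K$ than for $L$ unless the two are equivalent. Hence, for small $\varepsilon$, $L$ is strictly better than each such $K$ not equivalent to it.

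Any other ROL has $K(A_0)=m\ne t$. As $\varepsilon\to0$, its utility tends to $v_m<0$, whereas $U(F^L)\to0$. There are finitely many ROLs, so $L$ is strictly optimal for all sufficiently small $\varepsilon>0$. ∎
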